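\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\mn{\medskip\noindent}
\def\ep{\epsilon}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathcal{N}}
\def\LL{\mathcal{L}}
\def\FF{\mathcal{F}}

\begin{document}

\title{Coexistence in the Spatial Prisoner's Dilemma\\ with Weak Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hawk--dove particle system of Durrett and Levin is a Prisoner's Dilemma in which hawks cannot live alone. Both types die out in its mean-field ODE, yet they coexist in simulations. Problem 9 of Durrett's Wald lecture asks for a proof that coexistence can occur. We give one. In every dimension and for every such game there is an explicit $\kappa_c>0$ so that, if the crowding coefficient is $\kappa<\kappa_c$ and migration is fast, there is a stationary distribution with both types present. For the planar example in the problem $\kappa_c=0.5385\ldots$, and this value is sharp: if $\kappa>\kappa_c$ and migration is fast, the hawks die out exponentially.
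\end{abstract}

\section{Introduction}

This paper concerns a two strategy evolutionary game on $\ZZ^d$, $d\ge1$, introduced by Durrett and Levin \cite{DL}. The players are called hawks and doves, and a site can hold any number of them. Let $\eta_t(x)$ and $\zeta_t(x)$ be the numbers of hawks and doves at $x$, let $\xi=(\eta,\zeta)$, and let $n=\eta+\zeta$. The game matrix is
\beq
\begin{matrix} & H & D\\ H&\alpha&\beta\\ D&\gamma&\delta\end{matrix}
\qquad\hbox{with}\quad \gamma<\alpha<0<\delta<\beta .
\label{game}
\eeq
Thus a hawk does better than a dove against either opponent, but only the doves can sustain a population. Fix a set $\NN\subset\ZZ^d$ of $N<\infty$ points that contains 0, and let $p(x)$ be the fraction of hawks among the individuals in $x+\NN$. There are three mechanisms.

\mn{\bf Migration.} Each individual jumps at rate $\nu$ to a randomly chosen nearest neighbor.

\mn{\bf Crowding.} Each individual at $x$ dies at rate $\kappa n(x)$, where $\kappa>0$.

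\mn{\bf The game.} A hawk at $x$ has payoff $\alpha p(x)+\beta(1-p(x))$ and a dove has payoff $\gamma p(x)+\delta(1-p(x))$. A positive payoff is the rate at which the individual adds one of its own type at $x$. A negative payoff is minus an additional death rate.

\medskip
In a homogeneously mixing population the densities $u$ and $v$ of hawks and doves satisfy
\beq
\frac{du}{dt}=u\Big(\frac{\alpha u+\beta v}{u+v}-\kappa(u+v)\Big),\qquad
\frac{dv}{dt}=v\Big(\frac{\gamma u+\delta v}{u+v}-\kappa(u+v)\Big).
\label{mf}
\eeq
If both types are present then $u/v\to\infty$, and after that both densities go to 0. Simulations of the particle system in \cite{DL} show the two types persisting together. This contrast is one of the main examples there of the importance of being discrete and spatial. The last of the nine open problems in \cite{D09} asks for a proof that coexistence can occur. The example given with the problem is
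\beq
d=2,\quad \NN=\{-2,\ldots,2\}^2,\quad \alpha=-0.6,\quad\beta=0.9,\quad\gamma=-0.9,\quad\delta=0.7 .
\label{ex}
\eeq

To state our results, let
$$
\phi(s)=\frac{1-e^{-Ns}}{Ns}=\int_0^1e^{-zNs}\,dz .
$$
This function is convex and decreases from 1 to 0, so we can define $s_c$ and $\kappa_c$ by
\beq
\phi(s_c)=\frac{\beta-\delta}{\beta-\alpha},\qquad \kappa_c=\frac{\delta}{1+s_c}.
\label{kc}
\eeq

\begin{theorem}\label{coex}
Suppose \eqref{game} holds and $0<\kappa<\kappa_c$. If $\nu$ is large, there is a translation invariant stationary distribution that concentrates on configurations with infinitely many hawks and infinitely many doves.
\end{theorem}

Call an initial distribution {\it admissible} if $n_0$ is stochastically dominated by a field of i.i.d.\ Poisson variables, or if it comes from such a distribution by conditioning on an event of positive probability. The stationary distribution in Theorem \ref{coex} is admissible.

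\begin{theorem}\label{die}
Suppose in addition to \eqref{game} that
\beq
\beta+\gamma\le2\delta\quad\hbox{and}\quad(\beta-\alpha)|\phi'(s_c)|\ge\kappa_c .
\label{extra}
\eeq
If $\kappa>\kappa_c$ and $\nu$ is large, there are $c,C>0$ so that $E\eta_t(0)\le Ce^{-ct}E\eta_0(0)$ for every translation invariant admissible initial distribution.
\end{theorem}

The first inequality in \eqref{extra} is the customary requirement on a Prisoner's Dilemma. The second holds whenever $N$ is large, since $Ns_c$ does not depend on $N$. In example \eqref{ex} we have $\phi(s_c)=2/15$, so $0.299<s_c<0.3$ and $\kappa_c=0.5385\ldots$. Also $\beta+\gamma=0$ and $1.5|\phi'(s_c)|\ge1.5|\phi'(0.3)|>0.66$. Both theorems therefore apply, and $\kappa_c$ is the exact threshold for fast migration. We have no explicit value for how large $\nu$ must be, and we say nothing about small $\nu$ or about $\kappa=\kappa_c$.

Our approach parallels Cox and Durrett's work \cite{CD} on games with weak selection, which builds on Cox, Durrett, and Perkins \cite{CDP}. They view the game as a small perturbation of a neutral process that has a simple dual. The neutral process reaches local equilibrium before selection acts, so the reaction term has to be computed in that equilibrium. The result is the equation for a modified game, and a block construction transfers its behavior to the particle system. Our model has this form. If time is slowed by the factor $w=1/\nu$, migration occurs at rate 1 while the game matrix and $\kappa$ are multiplied by $w$. The role of the voter model is played by independent random walks.

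Limits of this type go back to De Masi, Ferrari, and Lebowitz \cite{DFL} and Boldrighini et al.\ \cite{BDPP}. For the hawk--dove model the limiting equations were derived heuristically in \cite{DL}. Perrut \cite{P} proved hydrodynamic limits, and Cantrell and Cosner \cite{CC} studied the equations. These results concern bounded time intervals or deterministic systems, and do not produce a stationary distribution. The coexistence theorems of Durrett and Neuhauser \cite{DN} and Durrett \cite{D02} are for systems with finitely many states per site, and the general result in \cite{D02} needs a convex Lyapunov function.

Here the occupation numbers are unbounded, the process is not monotone, and there is no finite influence set to make block events finitely dependent. We get around this by making the PDE limit a deterministic statement. It holds along every path for which certain martingales are small and no region is overcrowded. Both exceptions have exponential bounds that multiply over distant blocks.

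Section 2 describes the neutral dynamics and computes the reaction term. Section 3 constructs the process and controls crowding. Section 4 proves the PDE limit, and Section 5 analyzes the PDE. Sections 6 and 7 contain the proofs of the two theorems. Constants $c$ and $C$ change from line to line, and do not depend on $\nu$ unless we say so.

\section{Neutral dynamics and duality}

Let $\ep=1/\lceil\nu^{1/2}\rceil$, so that $\nu\ep^2\to1$. Let $A$ and $P_r$ be the generator and semigroup of one migrating individual. Let $k_r$ be the density at time $r$ of the Brownian motion with generator $\Delta/2d$. If $f$ has finite support and $|f|=\sum_yf(y)$, standard random walk estimates give
\beq
\|\nabla P_rf\|_1\le C\ep r^{-1/2},\qquad \sup_y\big|\ep^{-d}P_rf(y)-|f|k_r(\ep y)\big|\to0\quad\hbox{for fixed $r>0$},
\label{rw}
\eeq
where $\nabla$ is any nearest neighbor difference. For a pair $f=(f_1,f_2)$ of functions with values in $[0,1]$, put
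$$
F_f(\xi)=\prod_y(1-f_1(y))^{\eta(y)}(1-f_2(y))^{\zeta(y)}.
$$
With migration alone, $EF_f(\xi_r)=F_{P_rf}(\xi_0)$. This is the duality we will use. The next lemma bounds the error when the other mechanisms are present. We write $\LL$ for the full generator.

\begin{lemma}\label{dual}
If $f_r=(f_{1,r},f_{2,r})$ is differentiable in $r$, then
$$
|(\LL-\partial_r)F_{f_r}(\xi)|\le\sum_{i=1}^2\sum_y\Big(n(y)\,|(A-\partial_r)f_{i,r}(y)|+Cn(y)^2f_{i,r}(y)\Big).
$$
\end{lemma}

\begin{proof}
$F_{f_r}$ is a product with one factor in $[0,1]$ for each individual. Migration and $\partial_r$ act on one factor at a time, which gives the first term. A birth or death at $y$ adds or removes a factor $1-f_{i,r}(y)$, and these events have total rate at most $Cn(y)^2$.
\end{proof}

The equilibria of migration are the measures under which all the $\eta(x)$ and $\zeta(x)$ are independent and Poisson with means $u$ and $v$. Write $\langle\cdot\rangle_{u,v}$ for the expected value, and let $s=u+v$. Then
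$$
\langle F_f\rangle_{u,v}=\exp(-|f_1|u-|f_2|v).
$$
A typical individual shares its neighborhood with a Poisson number $J$ of others, with mean $Ns$. Its own share of the neighborhood has mean $E[1/(1+J)]=\phi(s)$, and each of the others is a hawk with probability $u/s$. The net rates at which hawks and doves are produced at a site therefore have means $ug_1(u,v)$ and $vg_2(u,v)$, where
\begin{align*}
g_1(u,v)&=\phi(s)\alpha+(1-\phi(s))\frac{\alpha u+\beta v}{s}-\kappa(1+s),\\
g_2(u,v)&=\phi(s)\delta+(1-\phi(s))\frac{\gamma u+\delta v}{s}-\kappa(1+s).
\end{align*}
These are smooth on $[0,\infty)^2$, since $(1-\phi(s))/s$ is. In the modified game an individual plays against itself with probability $\phi(s)$, which is near 1 when the population is sparse. This is what protects the doves after a crash. The limiting PDE will be
\beq
\partial_tu=\frac1{2d}\Delta u+ug_1(u,v),\qquad \partial_tv=\frac1{2d}\Delta v+vg_2(u,v).
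\label{pde}
\eeq
Let $v_*=(\delta/\kappa-1)^+$ be the equilibrium density of the doves alone. If $\kappa<\kappa_c$ then $v_*>s_c$, and hence
\beq
g_2(0,0)=\delta-\kappa>0,\qquad g_1(0,v_*)=\beta-\delta-(\beta-\alpha)\phi(v_*)>0.
\label{invade}
\eeq
In words, doves can invade empty space and hawks can invade doves.

\section{Construction and control of crowding}

For each site and each kind of transition that starts there, take a rate one Poisson process on $(0,\infty)^2$. The transition occurs at time $t$ if there is a point $(t,y)$ with $y$ at most its current rate. On the torus $(\ZZ\bmod L)^d$ this defines a Markov chain, which does not explode because the population is bounded by a Yule process. All of our estimates will be proved on large tori, uniformly in $L$.

Let $\bar\rho\ge\beta/\kappa$. Define a one type process $\bar n_t$ with the same migration, in which a site with $m$ individuals gains one at rate $\kappa\bar\rho(m+1)$ and loses one at rate $\kappa m^2$. The i.i.d.\ Poisson($\bar\rho$) measure is reversible for $\bar n_t$, and we always start $\bar n_t$ from it. At a site where $n=\bar n$, the birth rate of $n$ is no larger than that of $\bar n$ and its death rate is no smaller. So if $n_0\le\bar n_0$, we can couple the processes so that $n_t\le\bar n_t$ for all $t$.

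\begin{lemma}\label{constr}
For an admissible initial distribution, the construction on $\ZZ^d$ has a unique solution with $\sup_{x,t}Ee^{an_t(x)}<\infty$ for all $a$. At each site and time it is the $L^1$ limit of the processes on tori. On the compact set of distributions for which $n$ is dominated by $\bar n_0$, the distribution at time $t$ depends continuously on the initial one.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\nu$. Take two solutions with the stated moments, driven by the same Poisson processes, and let
$$
D(t)=\sum_xe^{-|x|}E|\xi_t(x)-\xi'_t(x)|.
$$
The rates at $x$ are at most $Cn(x)^2$. They are Lipschitz with constant $CK$ when the occupation numbers they involve are at most $K$. Separating this case from its complement gives, for all $a$ and $K$,
$$
D(t)\le D(0)+\int_0^t\big(CKD(r)+C_ae^{-aK}\big)\,dr,
$$
so $D(t)\le(D(0)+C_ate^{-aK})e^{CKt}$. Taking $a>Ct$ and $K$ large proves uniqueness and continuity. The processes on tori have the required moments by the comparison with $\bar n_t$. If we compare two of them, the same inequality holds with an extra term from the boundary that vanishes as their sides go to $\infty$. They therefore converge, and the limit is a solution.
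\end{proof}

From now on we rescale space by $\ep$. A {\it cell} is a set $(z+[0,1)^d)\times[m,m+1)$ with $z\in\ZZ^d$ and $m\in\ZZ_+$. Given an integer $K_0$, we call the cell {\it crowded} if
\beq
\ep^d\int_m^{m+1}\sum_{x:\,\ep x\in z+[0,1)^d}n_t(x)^2\,1(n_t(x)>K)\,dt>\frac1K
\label{crowd}
\eeq
for some integer $K$ with $K_0\le K\le\ep^{-1/2}$.

\begin{lemma}\label{crowdlem}
Suppose $n_0\le\bar n_0$. There are $K_0$ and $c>0$ so that any $j$ disjoint cells on the torus are all crowded with probability at most $\big(\ep^{-1/2}\exp(-c\ep^{-1/2})\big)^j$.
\end{lemma}

\begin{proof}
We may replace $n$ by $\bar n$. Let $B$ be the generator of the births and deaths of $\bar n$ at one site, and let $q(m)=1+2^{m-K}$. Then
$$
\frac{Bq(m)}{q(m)}=\frac{2^{m-K}}{1+2^{m-K}}\Big(\kappa\bar\rho(m+1)-\frac{\kappa m^2}2\Big).
$$
The last factor is at most $-\kappa m^2/4$ for large $m$. So if $V_K(m)=(\kappa/8)m^21(m>K)$ and $K$ is large, we have $Bq/q+V_K\le C2^{-K}$ everywhere. Since $B$ is reversible and $q>0$, it follows that $B+V_K\le C2^{-K}$ as a quadratic form on $L^2$ of the Poisson distribution.

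Migration is also reversible, so its quadratic form is nonpositive. Thus adding a potential $\sum_{x\in\Lambda}V_{K(x)}(\bar n(x))$ to the generator of $\bar n$ gives an operator that is at most $C\sum_{x\in\Lambda}2^{-K(x)}$. By the Feynman--Kac formula, the expected exponential of the time integral of a potential is at most the exponential of the time integral of such a bound; see \cite[Appendix 1]{KL}. To apply it to our unbounded potentials, truncate them and use monotone convergence.

Assign an integer $K_i\in[K_0,\ep^{-1/2}]$ to the $i$th cell, and use the potential $V_{K_i}$ in that cell. By Chebyshev's inequality, the probability that \eqref{crowd} holds with $K=K_i$ in the $i$th cell for every $i$ is at most
$$
\prod_{i=1}^j\exp\Big(\ep^{-d}\Big(C2^{-K_i}-\frac{\kappa}{8K_i}\Big)\Big).
$$
If $K_0$ is large, each factor is at most $\exp(-\kappa\ep^{-1/2}/16)$. Now sum over the choices of the $K_i$.
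\end{proof}

\section{PDE limit}

Fix positive integers $R$, $T$ and $K_0$, and let $Q=(-R,R)^d$. The {\it block} is $[-R-1,R+1)^d\times[0,T)$, and it is crowded if one of its cells is. If it is not crowded, then for any interval $I\subset[0,T]$ and $K_0\le K\le\ep^{-1/2}$,
\beq
\ep^d\int_I\sum_{\ep x\in Q}n_t(x)^2\,dt\le C\Big(K^2|I|+\frac1K\Big).
\label{ui}
\eeq
Write $\eta[G]=\ep^d\sum_xG(\ep x)\eta(x)$, and let $\tau_x$ be the shift by $x$. We will follow two kinds of observables $\Theta(t,\xi)$.

\mn{\bf Linear observables.} These are $\eta[G]$ and $\zeta[G]$, where $G$ runs over a countable dense subset of $C_c^\infty(Q)$.

\mn{\bf Dual observables.} Let $H$ run over a countable dense subset of $C_c^\infty((0,T)\times Q)$. For each $H$, fix a smooth $\chi:\RR^d\to[0,1]$ that equals 1 near 0, and whose support has radius less than half the distance from the support of $H$ to $\partial Q$. Let $h\in(0,1)$ be rational with $H=0$ for $t\le h$. Let $f=(f_1,f_2)$ have support in $\NN$ and rational values in $[0,1]$. Put $f_{i,r}(y)=\chi(\ep y)P_rf_i(y)$ and
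$$
\Theta(t,\xi)=\ep^d\sum_x\int_0^hH(t+r,\ep x)\,F_{f_r}(\tau_x\xi)\,dr .
$$

List all the observables as $\Theta_1,\Theta_2,\ldots$. Each depends only on the sites in $Q$, and has the following property, with $C$ depending on the observable:
\beq
\begin{array}{l}
\hbox{a migration step changes $\Theta$ by at most $C\ep^{d+1}$, and}\\
\hbox{a birth or death changes $\Theta$ by at most $C\ep^d$.}
\end{array}
\label{jumps}
\eeq
This is clear for the linear observables. For the dual ones, the two changes are at most $C\ep^d\sum_i\int_0^h\|\nabla f_{i,r}\|_1\,dr$ and $C\ep^d\sum_i\int_0^h\|f_{i,r}\|_1\,dr$, so it follows from \eqref{rw}. Let
$$
M^i_t=\Theta_i(t,\xi_t)-\Theta_i(0,\xi_0)-\int_0^t(\partial_r+\LL)\Theta_i(r,\xi_r)\,dr .
$$
These are martingales, but in the next result they are simply functions of the path.

\begin{prop}\label{limit}
Consider a sequence of paths with $\ep\to0$, for which the block is not crowded and $\sup_{t\le T}|M^i_t|\to0$ for each $i$. Along a subsequence, $\eta_t[G]\to u_t(G)$ and $\zeta_t[G]\to v_t(G)$ uniformly in $t\le T$, for every continuous $G$ with compact support in $Q$. The measures $u_t$ and $v_t$ are vaguely continuous on $[0,T]$. For $t>0$ they have densities that form a classical solution of \eqref{pde} on $(0,T]\times Q$. On each cell in $Q\times[0,T)$,
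\beq
\iint((s-K)^+)^2\,dx\,dt\le1/K\quad\hbox{for all integers $K\ge K_0$}.
\label{cell}
\eeq
\end{prop}

\begin{proof}
{\bf Compactness.} We have $|\LL\,\eta[G]|\le C\ep^d\sum_{\ep x\in Q}n(x)^2$. By \eqref{ui} and the assumption on the $M^i$, the functions $t\to\eta_t[G]$ are asymptotically equicontinuous. Their time integrals are bounded, so they are bounded. The same holds for $\zeta$. The Arzel\`a--Ascoli theorem and a diagonal argument give the limits $u_t$ and $v_t$. Since the occupation numbers are bounded in $L^2$ of space-time, the limits have densities $u,v\in L^2$. The function $((m-K)^+)^2$ is convex and at most $m^21(m>K)$, so \eqref{cell} follows from weak lower semicontinuity.

\mn{\bf Local equilibrium.} Let $\Theta$ be a dual observable and suppose $\ep$ is small enough that $f_0=f$. Integrating by parts in $r$,
\begin{align*}
(\partial_t+\LL)\Theta={}&\ep^d\sum_x\big[H(t+h,\ep x)F_{f_h}(\tau_x\xi)-H(t,\ep x)F_f(\tau_x\xi)\big]\\
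&+\ep^d\sum_x\int_0^hH(t+r,\ep x)\,(\LL-\partial_r)F_{f_r}(\tau_x\xi)\,dr .
\end{align*}
The function $P_rf_i$ is annihilated by $A-\partial_r$, so only the derivatives of $\chi$ contribute to $(A-\partial_r)f_{i,r}$. By \eqref{rw},
$$
\|(A-\partial_r)f_{i,r}\|_1\le C+C\nu\ep\|\nabla P_rf_i\|_1\le Cr^{-1/2}.
$$
Lemma \ref{dual} now bounds the second line by $Ch^{1/2}\ep^d\sum_{\ep y\in Q}n(y)^2$, with $C$ independent of $h$. Since $\Theta$ vanishes at times 0 and $T$, and its martingale goes to 0,
\beq
\limsup\Big|\int_0^T\ep^d\sum_x\big[H(t,\ep x)F_f(\tau_x\xi_t)-H(t+h,\ep x)F_{f_h}(\tau_x\xi_t)\big]dt\Big|\le Ch^{1/2}.
\label{repl}
\eeq
Let $u^h=(\chi k_h)*u_t$ and $v^h=(\chi k_h)*v_t$, where we take $\chi$ to be even. By \eqref{rw} and the first step,
$$
F_{f_h}(\tau_x\xi_t)-\exp\big(-|f_1|u^h(t,\ep x)-|f_2|v^h(t,\ep x)\big)\to0
$$
uniformly on the relevant set of $(t,x)$. As $h\to0$ we have $u^h\to u$ and $v^h\to v$ locally in $L^2$. So \eqref{repl} shows that, for $F=F_f$,
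\beq
F(\tau_x\xi_t),\hbox{ as a function of $(t,\ep x)$, converges weakly to }\langle F\rangle_{u,v}.
\label{leq}
\eeq

The span of the $F_f$ is an algebra. By the Stone--Weierstrass theorem it uniformly approximates any function of the configuration in $\NN$ that vanishes outside a finite set. Hence \eqref{leq} holds for these functions.

Now let $F$ be the net rate at which hawks, or doves, are produced at 0. Then $|F|\le Cn(0)^2$. If we set $F$ equal to 0 when $\max_{y\in\NN}n(y)>K$, we change it by at most $C\sum_{y\in\NN}n(y)^21(n(y)>K)$. The space-time integral of this error is at most $C/K$, since the block is not crowded. In the limit the truncation can be removed by dominated convergence, because $s\in L^2$. So \eqref{leq} holds for this $F$ as well.

\mn{\bf The equation.} Passing to the limit in the definition of $M^i$ for a linear observable gives
\beq
u_t(G)=u_0(G)+\int_0^t\!\!\int\Big(\frac{u\,\Delta G}{2d}+G\,ug_1(u,v)\Big)dx\,dr,
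\label{weak}
\eeq
and the corresponding equation for $v$. Since $g_1,g_2\le\beta$, the function $e^{-\beta t}s$ is a nonnegative subsolution of the heat equation. The mean value inequality shows that it is locally bounded on $(0,T]\times Q$. The reaction terms are then locally bounded, and interior parabolic regularity shows that the solution is classical.
\end{proof}

\section{Analysis of the PDE}

Every nonnegative solution of \eqref{pde} has $\partial_ts\le\Delta s/2d+\beta s-\kappa s^2$. If $C$ is large, then
$$
C\Big(1+\frac1t+\sum_{i=1}^d\frac1{(1-(x_i-y_i)^2)^2}\Big)
$$
is a supersolution on the cube $\|x-y\|_\infty<1$, and it blows up on the parabolic boundary. This is the Keller--Osserman argument, and it gives a constant that does not depend on the solution, $R$ or $T$ with
\beq
s(t,y)\le C(1+1/t)\quad\hbox{when }\|y\|_\infty\le R-2 .
\label{KO}
\eeq
Together with interior estimates this has the following consequence. Take a sequence of solutions with $R\to\infty$, and shift them in time so that times $t_j\to\infty$ become 0. Then a subsequence converges locally uniformly to a bounded solution on $(-\infty,0]\times\RR^d$. We call such a solution {\it ancient}.

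For the rest of this section, suppose $\kappa<\kappa_c$. By \eqref{invade},
$$
\mu=\tfrac14\min\{g_2(0,0),\,g_1(0,v_*)\}>0.
$$
Choose an integer $\ell$ with $\pi^2/2\ell^2\le\mu$. Let $\psi(x)=\prod_i\cos^2(\pi x_i/2\ell)$ on $[-\ell,\ell]^d$, and $\psi=0$ elsewhere. Then $\psi$ is $C^1$ with bounded second derivatives, and $\Delta\psi/2d\ge-\mu\psi$. Put
$$
U_z(t)=u_t(\psi(\cdot-z)),\qquad V_z(t)=v_t(\psi(\cdot-z)).
$$
With minima taken over the support of $\psi(\cdot-z)$, we have for $t>0$
\beq
U_z'\ge(\min g_1-\mu)U_z,\qquad V_z'\ge(\min g_2-\mu)V_z .
\label{grow}
\eeq

The next lemma takes the place of a Lyapunov function. Its proof uses the method of persistence theory, see Hale and Waltman \cite{HW}, in the form used for predator--prey equations by Ducrot, Giletti, and Matano \cite{DGM}.

\begin{lemma}\label{persist}
There is a $\rho_*>0$ with the following property. For each $\rho>0$ there are $R$ and $T$ so that every limit in Proposition \ref{limit} with $U_0(0),V_0(0)\ge\rho$ has
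$$
U_z(T),\,V_z(T)\ge2\rho_*\quad\hbox{for all $z\in\ZZ^d$ with $\|z\|_\infty\le1$}.
$$
\end{lemma}

\begin{proof}
{\bf Step 1. Getting started.} By \eqref{weak}, which extends to $G=\psi$, and by \eqref{cell}, we have $|U_0(t)-U_0(0)|\le C(K^2t+1/K)$ for $t\le1$. Here $C$ does not depend on $R$ or $T$. Hence $U_0(t_0)\ge\rho/2$ for some $t_0\in(0,1/2)$ that depends only on $\rho$.

On $[t_0,1]$, \eqref{KO} gives a lower bound on $g_1$. Comparing $u$ with the Dirichlet heat kernel of $[-\ell-2,\ell+2]^d$, we get $U_z(1)\ge\rho'$ for $\|z\|_\infty\le1$, where $\rho'>0$ depends only on $\rho$. The same holds for $V_z$.

Fix such a $z$ and drop it from the notation. By \eqref{KO} and \eqref{grow} there is a $C_0$, independent of $\rho$, so that $U'\ge-C_0U$ and $V'\ge-C_0V$ for $t\ge1$.

\mn{\bf Step 2. The doves recover.} We claim that there are $a_1>0$ and $S_1<\infty$ so that, if $R\ge S_1$ and $t\ge S_1+1$,
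\beq
V\le a_1\hbox{ on }[t-S_1,t]\quad\hbox{implies}\quad V'(t)\ge\mu V(t).
\label{claim1}
\eeq
If not, then by \eqref{grow} there is an ancient solution with $V\equiv0$ and with $g_2\le2\mu$ at some point at time 0. The strong maximum principle gives $v\equiv0$. Then $g_1\le\alpha<0$, and since $u$ is bounded and ancient, $u\equiv0$. So $g_2\equiv g_2(0,0)\ge4\mu$, a contradiction.

On a time interval during which $V\le a_1$, it can lose at most a factor $e^{-C_0S_1}$ before it begins to grow exponentially. An interval of this kind that starts at time 1 must therefore end by a time $T_1$ that depends only on $\rho'$. Any later one starts with $V=a_1$. Hence
$$
V(t)\ge\rho_1:=a_1e^{-C_0S_1}\quad\hbox{for $t\ge T_1$}.
$$

\mn{\bf Step 3. The hawks recover.} We claim that there are $a_2>0$ and $S_2<\infty$ so that, if $R\ge S_2$ and $t\ge S_2+1$,
$$
U\le a_2\hbox{ and }V\ge\rho_1\hbox{ on }[t-S_2,t]\quad\hbox{implies}\quad U'(t)\ge\mu U(t).
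$$
If not, there is an ancient solution with $U\equiv0$, with $V\ge\rho_1$ at all times, and with $g_1\le2\mu$ at some point at time 0. Now $u\equiv0$, so $v$ solves
$$
\partial_tv=\Delta v/2d+\kappa v(v_*-v).
$$
Comparison with the ODE gives $v\le v_*$. Since $V\ge\rho_1$, the heat kernel bound shows that at all times $v$ lies above one fixed nonzero continuous function $v^0\ge0$. Aronson and Weinberger \cite{AW} proved that the solution of this equation from any such initial function $v^0\le v_*$ converges to $v_*$ locally uniformly. Starting the comparison in the remote past gives $v\equiv v_*$. So $g_1\equiv g_1(0,v_*)\ge4\mu$, a contradiction.

We have $U(T_1)\ge\rho'e^{-C_0T_1}$. Repeating the end of Step 2, we get $U(t)\ge\rho_2:=a_2e^{-C_0S_2}$ for $t\ge T_2$, where $T_2\ge T_1$ depends only on $\rho'$. The constants $\rho_1$ and $\rho_2$ do not depend on $\rho$. Take $\rho_*=\min\{\rho_1,\rho_2\}/2$, $T\ge T_2$, and $R\ge\max\{S_1,S_2,\ell+4\}$.
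\end{proof}

\section{Proof of Theorem \ref{coex}}

Let $\bar\rho=\beta/\kappa$, and start from independent Poisson numbers of hawks and doves, each with mean $\bar\rho/2$. Take $K_0$ from Lemma \ref{crowdlem}. Let
$$
\rho=\min\Big\{\rho_*,\ \frac{\bar\rho}4\int\psi\Big\},
$$
and take $R$ and $T$ from Lemma \ref{persist}. Call $z\in\ZZ^d$ {\it good} at time $t$ if $\eta_t[\psi(\cdot-z)]$ and $\zeta_t[\psi(\cdot-z)]$ are both at least $\rho$.

\begin{lemma}\label{block}
There are $k$ and $\ep_0>0$ so that the following holds for every path when $\ep<\ep_0$. If the block is not crowded, $\sup_{t\le T}|M^i_t|\le1/k$ for all $i\le k$, and 0 is good at time 0, then every $z$ with $\|z\|_\infty\le1$ is good at time $T$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample for each $k$, with $\ep<1/k$. Proposition \ref{limit} applies to this sequence, and its limit contradicts Lemma \ref{persist}.
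\end{proof}

Let block $(z,m)$ be the translate of our block by $z$ in space and $mT$ in time, with the translated observables. Call it {\it closed} if one of the following happens, and {\it open} otherwise.

\mn(a) It is crowded.

\mn(b) It is not crowded, but $\sup_t|M^i_t|>1/k$ for some $i\le k$.

\mn(c) $m=0$ and $z$ is not good at time 0.

\mn
Say that two blocks are {\it separated} if their values of $m$ differ, or their values of $z$ differ by more than $2R+4$ in some coordinate.

\begin{lemma}\label{joint}
There is a $\theta(\ep)\to0$ so that, on every sufficiently large torus, any given $j$ pairwise separated blocks are all closed with probability at most $\theta(\ep)^j$.
\end{lemma}

\begin{proof}
If $j$ blocks are closed, at least $j/3$ are closed for the same reason. There are at most $2^j$ subsets, so it is enough to prove a bound of the stated form for each reason by itself. For (a) it follows from Lemma \ref{crowdlem}, since separated blocks have no cells in common. For (c) it follows from independence and the law of large numbers.

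For (b), choose in each block an index $i\le k$ and a sign. Stop the martingale $\pm M^i$ when it exceeds $1/k$ or the block ends, and let $M$ be the sum of these $j$ martingales. No transition makes two of them jump. So the jumps of $M$ are at most $C\ep^d$, and the predictable variance $\langle M\rangle$ is the sum of theirs. By \eqref{jumps} and \eqref{ui}, a block that is not crowded contributes at most
$$
C\int\sum_x\big(\nu\ep^{2d+2}n_t(x)+\ep^{2d}n_t(x)^2\big)dt\le C\ep^d
$$
to $\langle M\rangle$, where the sum is over the sites of the block.

Let $\lambda=\ep^{-d/2}$. Since $e^y-1-y\le y^2$ for $|y|\le1$, the process $\exp(\lambda M-\lambda^2\langle M\rangle)$ is a supermartingale when $\ep$ is small. If no block is crowded and all the chosen martingales exceed $1/k$, its final value is at least $\exp(j(\lambda/k-C))$. Summing over the choices, the probability that (b) holds for all $j$ blocks is at most $(2ke^{C-\lambda/k})^j$.
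\end{proof}

We use the following form of the contour argument; see \cite[Section 4]{D95}. For each $J$ there is a $\theta_0>0$ with this property. Suppose any $j$ sites of $\ZZ\times\ZZ_+$ at mutual distances greater than $J$ are all closed with probability at most $\theta_0^j$. Then with probability at least $0.9$ there is an infinite open path from $(0,0)$ with steps $(\pm1,1)$.

Take $J=2R+4$, and $\nu$ so large that $\ep<\ep_0$ and $\theta(\ep)\le\theta_0$. Fix $m\ge1$. Apply the result to the blocks $(ie_1,m-1-l)$ with $|i|\le l<m$, declaring all other sites $(i,l)$ open. With probability at least $0.9$ there is a chain of open blocks $(z_0,0),\ldots,(z_{m-1},m-1)$ with $z_{m-1}=0$ and $\|z_{l+1}-z_l\|_\infty=1$. By (c) and Lemma \ref{block}, 0 is then good at time $mT$.

Let $\Omega_1$ be the event that the support of $\psi$ contains both a hawk and a dove. Letting $L\to\infty$ and using Lemma \ref{constr}, the process on $\ZZ^d$ satisfies
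$$
P(\xi_{mT}\in\Omega_1)\ge0.9\quad\hbox{for all $m\ge1$}.
$$

By Lemma \ref{constr}, a subsequential limit $\pi_0$ of the Ces\`aro averages of the distributions of $\xi_{mT}$ is invariant under the time $T$ evolution. It is translation invariant and has $\pi_0(\Omega_1)\ge0.9$. Run the process from $\pi_0$ and average its distribution over $[0,T]$. This gives a translation invariant stationary distribution $\pi$, and $\pi(\Omega_1)>0$ by right continuity of the paths.

Let $\Omega_2\supset\Omega_1$ be the event that both types are present somewhere. A type that is absent never appears, so for the stationary process $\{\xi_t\in\Omega_2\}\subset\{\xi_0\in\Omega_2\}$. These events have the same probability, so they agree almost surely, and $\pi(\cdot\,|\,\Omega_2)$ is stationary. By translation invariance, a type that is present occupies infinitely many sites. This proves Theorem \ref{coex}. \qed

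\section{Proof of Theorem \ref{die}}

Let $\Gamma(s)=g_1(0,s)=\beta-(\beta-\alpha)\phi(s)-\kappa(1+s)$, which is concave. When $\kappa=\kappa_c$, we have $\Gamma(s_c)=0$, and $\Gamma'(s_c)\ge0$ by \eqref{extra}. So in that case $\Gamma\le0$ on $[0,s_c]$. Increasing $\kappa$ strictly lowers $\Gamma$ and lowers $v_*$. Thus for $\kappa>\kappa_c$ there are $a,b>0$ with
\beq
\Gamma(s)\le-b\quad\hbox{for }0\le s\le v_*+3a .
\label{neg}
\eeq

Since $\alpha<\delta$ and $\beta+\gamma\le2\delta$, the formulas for $g_1$ and $g_2$ give
$$
ug_1+vg_2\le s(\delta-\kappa-\kappa s).
$$
By comparison with the ODE, every ancient solution has $s\le v_*$. So there are $R$ and $T_1$ such that every nonnegative solution on $(0,T_1]\times Q$ satisfies
\beq
s(T_1,x)\le v_*+a\quad\hbox{for $|x|\le1$}.
\label{upper}
\eeq

Work on a torus with $L>(2R+4)/\ep$. Mark one hawk at time 0, and let $Z_t$ be the size of its family at time $t$. We will find a $T$ so that, for large $\nu$,
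\beq
EZ_T\le1/2\quad\hbox{for every initial configuration and every marked hawk.}
\label{half}
\eeq
Given this, the Markov property shows that the expected number of hawks is at least halved in each period of length $T$. Within a period it grows by at most $e^{\beta T}$. Dividing by $L^d$, letting $L\to\infty$, and using Lemma \ref{constr} then gives the theorem.

\mn{\bf Following one line of descent.} We use a size-biasing argument of the kind in Lyons, Pemantle, and Peres \cite{LPP}. Under a new law $\hat P$, the marked hawk migrates as usual, never dies, and gives birth at twice the usual rate. Let $X_t$ be its position. From now on $\xi_t$ and $n_t$ count only the other individuals. They evolve as usual, with the marked hawk included when payoffs and crowding are computed. Let $g_t\le\beta$ be the usual birth rate of the marked hawk minus its usual death rate. Then
\beq
EZ_t=\hat EW_t,\qquad W_t=\exp\Big(\int_0^tg_r\,dr\Big).
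\label{spine}
\eeq

To check this, take a function $\Phi$ of the position of one hawk and the configuration of the others, and sum it over the members of the family. A birth to the hawk in question replaces $\Phi$ by $2\Phi^+$, where $\Phi^+$ is the value with one more hawk at that site. Its death replaces $\Phi$ by 0. Since $2\Phi^+-\Phi=2(\Phi^+-\Phi)+\Phi$, the expected sum evolves by the generator of $\hat P$ plus the potential $g$. The Feynman--Kac formula gives \eqref{spine}.

The motion of the marked hawk is not affected by anything else, so we condition on its entire path and include it in the $\sigma$-fields $\FF_t$. All bounds below are uniform in this path, the initial configuration, and $L$.

\begin{lemma}\label{mom}
For each $k$, $\hat En_t(x)^k\le C_k$ for all $x$, all $t\ge1$ and all $\nu$.
\end{lemma}

\begin{proof}
Let $Y$ be the number of ordered $k$-tuples of distinct individuals located at $x_1,\ldots,x_k$. Let $m_k(t)$ be the maximum of $\hat EY$ over $x_1,\ldots,x_k$, with $m_0=1$. Migration acts on $\hat EY$ as the generator of $k$ independent walks, so its contribution at a maximum is nonpositive. Births, including those from the marked hawk, contribute at most $C(m_k+m_{k-1})$. Deaths contribute at most $-\kappa\hat E[Y\sum_in(x_i)]$. Since $Y\le(\sum_in(x_i))^k$, Jensen's inequality bounds this by $-\kappa(\hat EY)^{1+1/k}$. So the upper right derivative of $m_k$ satisfies
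$$
m_k'\le C(m_k+m_{k-1})-\kappa m_k^{1+1/k}.
$$
Induction and comparison give $m_k(t)\le C_k(1+1/t)^k$. Take all the $x_i$ equal to $x$ to finish the proof.
\end{proof}

Let $T_0=T_1+2$. For $t\ge T_0$ and $0<h<1$, put $S=P_hn_{t-h}(X_t)$. Below, $o(1)$ refers to $\ep\to0$ with $h$ fixed, and $C$ does not depend on $h$ or $t$.

\begin{lemma}\label{seen}
{\rm(i)} $\hat E\big(\hat E(g_t|\FF_{t-h})-\Gamma(S)\big)^+\le Ch+o(1)$.

\noindent{\rm(ii)} $\hat P(S>v_*+3a)\le Ch+o(1)$.
\end{lemma}

\begin{proof}
(i) Let $J$ be the number of other individuals in $X_t+\NN$ at time $t$. The marked hawk counts itself, so it sees a fraction of hawks that is at least $1/(1+J)$. Hence
$$
g_t\le\beta-(\beta-\alpha)\int_0^1z^J\,dz-\kappa(1+n_t(X_t)).
$$
We have $z^J=F_f(\xi_t)$, where $f_1=f_2=(1-z)1_{X_t+\NN}$. Apply Lemma \ref{dual} to $f_r=P_rf$. The first term in its bound vanishes. The marked hawk only changes $n(y)^2$ to $(1+n(y))^2$ in the second. By Lemma \ref{mom},
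$$
\hat E\big|\hat E(z^J|\FF_{t-h})-F_{P_hf}(\xi_{t-h})\big|\le Ch .
$$
As $\ep\to0$, $\sup P_hf_1\to0$, and $P_hf_1$ is within $o(1)$ of $(1-z)NP_h(X_t,\cdot)$ in $\ell^1$. Using Lemma \ref{mom} again, $F_{P_hf}(\xi_{t-h})=e^{-(1-z)NS}+o(1)$ in $L^1$, uniformly in $z$. Integrating over $z$ gives $\phi(S)$. The same computation for the linear function $P_rn(X_t)$ shows that $\hat E(n_t(X_t)|\FF_{t-h})$ is within $Ch$ of $S$ in $L^1$. This proves (i).

(ii) Consider the block of duration $T_1$ that is centered at $X_t$ and ends at time $t-h$. It starts after time 1. By Lemma \ref{mom} with $k=5$, \eqref{crowd} has probability at most $C/K^2$ for each cell and each $K$. So the block is crowded with probability at most $C/K_0$, and here we are free to take $K_0$ as large as we like.

By \eqref{jumps} and Lemma \ref{mom}, the marked hawk changes the drift of each observable by $O(\ep^d)$ in $L^1$, and the martingale part has variance $O(\ep^d)$. Thus $\sup|M^i|\to0$ in probability for each $i$.

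Let $\chi:\RR^d\to[0,1]$ be continuous, equal to 1 for $|x|\le1/2$ and equal to 0 for $|x|\ge1$. Argue as in Lemma \ref{block}, using Proposition \ref{limit} and \eqref{upper}. This shows that
$$
(\tau_{X_t}n_{t-h})[\chi k_h]\le v_*+2a
$$
with probability $1-o(1)$. By \eqref{rw} and Lemma \ref{mom}, the left side differs from $S$ in $L^1$ by at most $C\int_{|x|>1/2}k_h+o(1)\le Ch+o(1)$. Markov's inequality gives (ii).
\end{proof}

It remains to prove \eqref{half}. Let $T>T_0$ and $t\in[T_0,T]$. We have
$$
W_t\le e^{\beta T},\qquad |W_t-W_{t-h}|\le e^{\beta T}\int_{t-h}^t|g_r|\,dr .
$$
The second moments of $g_r$ are bounded by Lemma \ref{mom}, so replacing $W_t$ by $W_{t-h}$ in $\hat EW_t$ or $\hat E(W_tg_t)$ costs at most $Ce^{\beta T}h$. Using Lemma \ref{seen}, \eqref{neg}, and $\Gamma\le\beta$,
$$
\frac d{dt}\hat EW_t=\hat E(W_tg_t)\le-b\,\hat EW_t+e^{\beta T}(Ch+o(1)).
$$
Therefore
$$
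\hat EW_T\le e^{\beta T_0-b(T-T_0)}+Te^{\beta T}(Ch+o(1)).
$$
Choose $T$ so that the first term is at most $1/4$. Then choose $h$ small, and finally $\nu$ large, so that the second is at most $1/4$. Averaging over the path of the marked hawk and using \eqref{spine} gives \eqref{half}, which completes the proof of Theorem \ref{die}. \qed

\end{document}
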